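# The Diagrammatic Coaction of the Complete Double Box and of Ladder Cuts at All Loop Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

**The diagrammatic coaction expresses the coaction of a Feynman integral through its master integrals and its cuts. For the massless double box it has been formulated on five of the eight independent cuts. We determine all eight dual cuts and prove, to all orders in the dimensional regulator, that the diagrammatic coaction of each of them, and of the uncut integral, agrees with the coaction on multiple polylogarithms. We also treat the on-shell ladder with any number $L$ of loops. On its iterated two-particle cut we derive a canonical differential equation, obtain $L+1$ dual cuts in closed form, $L$ of them maximal, and prove their coaction. Both proofs rest on a criterion that deduces the coaction from the monodromy of the cuts.**

## 1 Introduction

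Abreu, Britto, Duhr and Gardi conjectured [1] that the coaction on the multiple polylogarithms (MPLs) in the $\epsilon$ expansion of a Feynman integral can be resummed into contracted and cut diagrams. A corresponding coaction on hypergeometric functions was proposed in [2], and proved for classes of such functions in [3, 4]. It led to the first two-loop examples [5].

Gardi and Ioannou [6] applied these ideas to the massless double box. Solving differential equations with a duality condition as boundary condition, they formulated the coaction on its two maximal cuts and on three non-maximal cuts. The other three cuts and the uncut integral were left open.

Two recent papers come close to this problem. Bargieła [7] has evaluated the uncut double box in terms of Kampé de Fériet and Srivastava functions, and lists its coaction as future work. Claasen et al. [8] propose a coaction for general canonical differential equations, based on a factorization of the boundary constants of cut integrals. They check it on one- and two-loop examples and defer the derivation of the factorization. For longer ladders, canonical equations are known at three [10] and four loops [11], and a recursive integral for one maximal cut appears in [12].

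In this paper we establish the following results.

1. For every $L$, the cuts of the $L$-loop ladder with all side propagators on shell obey an explicit canonical system of rank $L+1$. We find its dual cuts in closed form and prove their diagrammatic coaction.
2. The diagrammatic coaction holds for all eight cuts of the double box and for the uncut integral.

Both follow from a criterion, proved in section 5.1, which establishes the proposal of [8] for a class of equations with three singular points. The criterion needs no coaction formula for hypergeometric functions.

## 2 Background

### 2.1 Master integrals and contours

We work in $D=4-2\epsilon$ dimensions with $x=-t/s$, the inverse of the variable in [6]. We abbreviate
$$\Gamma_k=\Gamma(1+k\epsilon),\qquad \psi_k=\psi(1+k\epsilon),\qquad \lambda=2\pi i\epsilon,\qquad \mathbb K=\mathbb Q((\lambda)).$$
By the reflection formula, $\Gamma_k\Gamma_{-k}\in\mathbb K$.

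**The cohomology group.** We consider $N$ integrands $\omega_i$ whose integrals $f_i=\langle\gamma|\omega_i\rangle$ satisfy a canonical equation [9],
$$df=\epsilon\,\big[a\,d\log x+b\,d\log(1-x)\big]f,\tag{2.1}$$
with rational matrices $a$ and $b$. We call $(a,b)$ a *Schur pair* if only multiples of the identity commute with both.

**The homology group.** As in [6], we specify a contour by the solution of (2.1) that it produces. A cut of a set of propagators vanishes on all master integrands that do not contain that set, up to symmetries of the graph. Solutions are series in $\epsilon$, defined in the upper half $x$ plane.

Every solution is $f=G\hat f$ with a constant vector $\hat f$, where $G$ is the generating series of MPLs:
$$G=\big(1+\mathcal O(x)\big)x^{\epsilon a}=\big(1+\mathcal O(1-x)\big)(1-x)^{\epsilon b}\,\Phi .$$
Here $\Phi=\Phi(\epsilon a,\epsilon b)$ is the Drinfeld associator.

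Let $\mathcal D_0$, $\mathcal D_1$ and $\mathcal D_\infty$ be $\lambda^{-1}$ times the logarithm of the counterclockwise monodromy around $0$, around $1$ and along a large circle. They act on $\hat f$ as $a$, as $\Phi^{-1}b\Phi$, and as a conjugate of $a+b$ by a matrix $1+\mathcal O(\epsilon)$.

**The duality condition.** Contours $\gamma_j$ are dual to the $\omega_i$ if
$$P_{ij}\equiv\langle\gamma_j|\omega_i\rangle=\delta_{ij}+\mathcal O(\epsilon).\tag{2.2}$$
This leaves the higher-order boundary constants free, so we add a second requirement. We call a period matrix obeying (2.2) *rational* if
$$\mathcal D_0P=P\,r_0,\qquad \mathcal D_1P=P\,r_1,\qquad r_0,r_1\in\mathrm{Mat}_N\big(\mathbb Q[[\lambda]]\big).\tag{2.3}$$
The same then holds for $\mathcal D_\infty$.

### 2.2 The coaction on integrals

The diagrammatic coaction is the statement
$$\Delta\langle\gamma|\omega\rangle=\sum_j\langle\gamma|\omega_j\rangle\otimes\langle\gamma_j|\omega\rangle ,\tag{2.4}$$
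where $\Delta$ is the coaction on motivic MPLs, applied order by order in $\epsilon$. Right entries are taken modulo $i\pi$, and $\Delta(i\pi)=i\pi\otimes1$. We write $X$ for $X\otimes1$ and $\bar X$ for $1\otimes(X\bmod i\pi)$. For the period matrix, (2.4) then reads $\Delta P=\bar PP$.

Duality alone does not imply this. If $P$ obeys both equations, then $P(1+\epsilon^3\zeta(3)X)$ still obeys (2.2), but violates (2.4) unless $X$ commutes with $a$ and $b$.

We use two known facts. The first is Ihara's formula (see [13]),
$$\Delta G=\bar G\;G|_{b\to b'},\qquad \Delta\Phi=\bar\Phi\;\Phi|_{b\to b'},\qquad b'=\bar\Phi^{-1}b\,\bar\Phi .\tag{2.5}$$

The second concerns a polynomial $\xi$ of weight $w>0$ in motivic multiple zeta values and $2\pi i$. Put $\Delta'\xi=\Delta\xi-\xi-\bar\xi$. By Brown's theorem [14, Theorem 3.3], $\Delta'\xi=0$ forces $\xi\in\mathbb Q\,\zeta(w)+\mathbb Q\,(2\pi i)^w$, with the first term absent for $w=1$. The two generators are proportional for even $w$. For odd $w$ one is real and the other imaginary. Hence
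$$\Delta'\xi=0\ \text{ and }\ \mathrm{per}\,\xi=0\quad\Longrightarrow\quad\xi=0,\tag{2.6}$$
where $\mathrm{per}$ denotes the numerical value.

### 2.3 Rigid differential equations

Let $z(a)$ be the dimension of the centralizer of $a$. Following Katz [15], we call a Schur pair *rigid* if
$$z(a)+z(b)+z(a+b)=N^2+2.\tag{2.7}$$
We need the following consequence: *a rigid Schur pair has a rational period matrix.*

To see this, consider the linear map
$$(X,Y,Z)\mapsto[X,a]+[Y,b]-[Z,a+b].\tag{2.8}$$
The orthogonal complement of its image under the trace form is the commutant of $(a,b)$. The image therefore consists of all traceless matrices, and the kernel has dimension $2N^2+1$. The kernel contains the triples $(W,W,W)$ and the product of the three centralizers. By (2.7) these span a space of dimension $N^2+(N^2+2)-1$, so they exhaust it.

Now look for $X,Y,Z=1+\mathcal O(\lambda)$ with
$$e^{\lambda YbY^{-1}}\,e^{\lambda XaX^{-1}}=e^{\lambda Z(a+b)Z^{-1}} .$$
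After taking logarithms, each order equates (2.8), applied to the new coefficients, to a traceless rational polynomial in the earlier ones. A solution over $\mathbb Q[[\lambda]]$ therefore exists. Denote its $XaX^{-1}$ and $YbY^{-1}$ by $r_0$ and $r_1$.

The monodromy of $G$ is a second solution, over $\mathbb C[[\lambda]]$. At the first order where two solutions differ, they differ by an element of the kernel. This is removed by an overall conjugation and by multiplying $X,Y,Z$ on the right by elements of the centralizers. By induction,
$$(a,\Phi^{-1}b\Phi)=M(r_0,r_1)M^{-1}$$
for some $M=1+\mathcal O(\epsilon)$, and $P=GM$ is rational.

## 3 The on-shell ladder top topology

The $L$-loop ladder has $L+1$ rungs and $2L$ side propagators, which we call rails. When the rails are on shell, the $i$-th pair carries momenta $\frac{\sqrt s}2(1,\pm n_i)$ with $n_i\in S^{D-2}$. Let $n_0$ and $n_{L+1}$ be the external directions, and put $x_{ij}=(1-n_i\cdot n_j)/2$. The inverse propagators of the rungs are proportional to $x_{i,i+1}$, and $x_{0,L+1}=x$.

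Normalize the measure on the sphere by $\int d\mu(n_j)/x_{ij}=1$. Each two-particle phase space is then $\epsilon^{-1}\nu\,d\mu$ with
$$\nu=e^{\gamma_E\epsilon}\,\Gamma_{-1}/\Gamma_{-2},$$
up to a power of $s$ and an $\epsilon$-independent constant, which we drop along with the factor $\epsilon^{-1}$. Define
$$\langle F\rangle_L=\int\frac{d\mu(n_1)\cdots d\mu(n_L)\;F}{x_{01}\,x_{12}\cdots x_{L,L+1}},\qquad g_k=\langle x_{0,L+1-k}\rangle_L,\quad k=0,\dots,L.\tag{3.1}$$

The corresponding integrands $\omega_k$ are as follows. The integrand $\omega_0$ is the scalar ladder, and $\omega_1,\dots,\omega_{L-1}$ each carry one irreducible numerator. In $\omega_L$ the first rung is contracted, and $g_L=1$. The real contour $\gamma_{\rm r}$ gives $\langle\gamma_{\rm r}|\omega_k\rangle=\nu^Lg_k$.

### 3.1 The ladder differential equations

Fix $k$, and set $m=L-k$ and $y=x_{0,m+1}$. The first $m$ integrations in $g_k$ give $u_m(y)=y\langle1\rangle_m$.

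Consider the conformal vector field $\delta n=e-(e\cdot n)n$. It has divergence $-(D-2)\,e\cdot n$, and it gives $\delta x_{ij}=-(e\cdot n_i+e\cdot n_j)x_{ij}$. In the integrand of $u_m$ the weights at the two end points cancel, and each inner point has weight $2$. Integration by parts therefore gives
$$-(e\cdot n_0+e\cdot n_{m+1})\,u_m'(y)=2\epsilon\sum_{i=1}^m\langle e\cdot n_i\rangle_m .$$

For $e\perp n_0$, the left side is twice the derivative of $u_m$ when $n_0$ alone moves along $e$. Choose $e=n_{L+1}-(1-2x)n_0$. This motion changes $x$ at the rate $-2x(1-x)$, and
$$e\cdot n_i=2x-2x_{i,L+1}+2(1-2x)x_{0i}.$$
We now perform the remaining $k$ integrations. By definition $\langle x_{0i}\rangle_L=g_{L+1-i}$, and reflecting the ladder gives $\langle x_{i,L+1}\rangle_L=g_i$. We obtain
$$x(1-x)\frac{dg_k}{dx}=\epsilon\sum_{i=1}^{L-k}\Big[g_i-g_0-(1-2x)\,g_{L+1-i}\Big].\tag{3.2}$$

This is of the canonical form (2.1) for every $L$. With $\sigma_i^-=g_i-g_{L+1-i}$ and $\sigma_i^+=g_0-g_i-g_{L+1-i}$,
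$$(ag)_k=\sum_{i=1}^{L-k}(\sigma^-_i-g_0),\qquad (bg)_k=\sum_{i=1}^{L-k}\sigma_i^+,\qquad a+b=-2U,\tag{3.3}$$
where $U_{kj}=1$ for $j>k$ and $U_{kj}=0$ otherwise.

**Rigidity.** Let $p=\lceil L/2\rceil$ and $p'=\lfloor L/2\rfloor$. Since $\sigma^\pm_{L+1-i}=\pm\sigma^\pm_i$, there are $p$ independent $\sigma^+_i$ and $p'$ independent $\sigma_i^-$. Equation (3.3) gives
$$\sigma_i^+(bg)=\sigma_i^+(g),\qquad \sigma_i^-(ag)=\sigma_i^-(g)+(2i-L-1)g_0,\qquad (ag)_0=-Lg_0 .\tag{3.4}$$
Thus $b$ is a projector of rank $p$. The matrix $a$ is diagonalizable, with eigenvalues $-L,0,1$ of multiplicities $1,p,p'$. The matrix $U$ is a single Jordan block. Because $p-p'\in\{0,1\}$,
$$z(a)+z(b)+z(a+b)=(1+p^2+p'^2)+\big(p^2+(p'+1)^2\big)+(L+1)=(L+1)^2+2 .$$

A matrix commuting with $a$ rescales the covector $g\mapsto g_0$, since the eigenvalue $-L$ is simple. This covector is cyclic for $U$, so a matrix that also commutes with $U$ is a multiple of the identity. Hence $(a,b)$ is a rigid Schur pair.

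On the subspace $g_L=0$ the multiplicities are $(1,p-1,p')$ at $x=0$ and $(p,p')$ at $x=1$. These are the types of Simpson's even and odd families [16]. The case $L=2$ is the Gauss equation of [6, 17].

### 3.2 The dual contours

The integrals (3.1) are nested convolutions, each involving three directions, and their measure is positive for real $\epsilon<0$. The triangle inequality $x_{0,m+1}\le2x_{0m}+2x_{m,m+1}$ gives $\sup u_m\le2\sup u_{m-1}+2$. The remaining integrations are averages, so $g$ is bounded on $0<x<1$. This excludes the behaviours $(1-x)^\epsilon$ and $x^\epsilon$:
$$\mathcal D_1g=0,\qquad \mathcal D_0(\mathcal D_0+L)g=0.\tag{3.5}$$

These are $p+p'=L$ linear conditions. By (3.4), at $\epsilon=0$ they read $\sigma_i^+=0$ and $(L+1)\sigma_i^-=(L+1-2i)g_0$, which define a line. Together with $g_L=1$ they therefore fix $g$, and
$$g_k=L+1-k+\mathcal O(\epsilon).$$

In terms of the unit vectors $e_k$, the leading term is $(1+U)^2e_L$. The matrix $U(1+U)^{-1}$ maps $e_k$ to $e_{k-1}$. The nilpotent operator $\mathcal U=-\mathcal D_\infty/2$ reduces to $U$ at leading order. It follows that
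$$\gamma_k=\mathcal U^{\,L-k}\,(1+\mathcal U)^{-(L-k+2)}\,\gamma_{\rm r},\qquad k=0,\dots,L,\tag{3.6}$$
satisfy the duality condition.

If a rung is absent, the integral over $\gamma_{\rm r}$ is a sum of contractions of a covariant tensor built from $n_0$ with one built from $n_{L+1}$. It is then a polynomial in $x$, which $\mathcal U$ annihilates. So $\gamma_0,\dots,\gamma_{L-1}$ are maximal cuts.

The period matrix of (3.6) is rational. Indeed, section 2.3 provides some rational period matrix $P'$, and in that basis the conditions (3.5) have coefficients in $\mathbb Q[[\lambda]]$. After rescaling $P'$ by a scalar series, $\nu^Lg$ is a $\mathbb Q[[\lambda]]$-combination of its columns. So is every solution (3.6), and the change of basis is $1+\mathcal O(\lambda)$.

### 3.3 The cuts in closed form

Convolution with a rung is diagonal on the Gegenbauer polynomials
$$C_l(x)={}_2F_1(-l,l+1-2\epsilon;1-\epsilon;x).$$
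By the Funk–Hecke and Pfaff–Saalschütz formulas, its eigenvalue is
$$\tau(l)={}_3F_2(-l,l+1-2\epsilon,-\epsilon;1-\epsilon,1-2\epsilon;1)=\frac{\Gamma_{-2}\,\Gamma(l+1)}{\Gamma(l+1-2\epsilon)} .$$
The partial-wave expansion of the $m$-loop ladder is then
$$\langle1\rangle_m=-\frac1\epsilon\sum_{l\ge0}(2l+1-2\epsilon)\,\tau(l)^m\,C_l .\tag{3.7}$$

The numerator is inserted with the recurrence $(2l+1-2\epsilon)(1-2x)C_l=(l+1-2\epsilon)C_{l+1}+lC_{l-1}$. With $m=L-k$, this gives
$$g_k=-\frac1{2\epsilon}\sum_{l\ge0}\tau(l)^{k-1}\Big[(2l+1-2\epsilon)\tau(l)^{m+1}-(l+1-2\epsilon)\tau(l+1)^{m+1}-l\,\tau(l-1)^{m+1}\Big]C_l(x).\tag{3.8}$$
The last term in the bracket is omitted for $l=0$. The series converges in the mean for $\epsilon<0$, since $g_k$ is bounded.

To apply (3.6) we need the expansion at large $x$. Put $h(l)=\Gamma(-l)\Gamma(1+l)\tau(l)^L$. For integer $l$ we have $C_l(x)=(-1)^lC_l(1-x)$, so a Sommerfeld–Watson transformation of (3.7) gives
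$$g_0=-\frac x\epsilon\int\frac{dl}{2\pi i}\;h(l)\,(2l+1-2\epsilon)\,C_l(1-x),$$
along a vertical line with $-1<\mathrm{Re}\,l<0$. This holds for sufficiently negative $\epsilon$. The integral converges exponentially, so it continues analytically to small $\epsilon$.

Let $\tilde l=2\epsilon-1-l$. Gauss's connection formula reads $(2l+1-2\epsilon)C_l(1-x)=R(l)-R(\tilde l)$, where
$$R(l)=\frac{\Gamma_{-1}\,\Gamma(2l+2-2\epsilon)}{\Gamma(l+1-2\epsilon)\,\Gamma(l+1-\epsilon)}\;x^l\,{}_2F_1\!\left(-l,\epsilon-l;2\epsilon-2l;\frac1x\right).$$
On the line $\mathrm{Re}\,l=\epsilon-\frac12$ we may therefore replace the integrand by $[h(l)-h(\tilde l)]R(l)$. The reflection formula gives
$$\frac{h(\tilde l)}{h(l)}=\left[\frac{\sin\pi l}{\sin\pi(l-2\epsilon)}\right]^{L+1}.$$

For large $x$ we close the contour to the left. With $q=0,1,\dots$, the poles of $R$ at $l=\epsilon-\frac32-q$ cancel because this ratio equals one there. The poles of $h(\tilde l)$ at $l=2\epsilon-1-q$ meet zeros of $R$. Only the poles of $h(l)$ at $l=-1-q$ remain.

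Inside each residue, $\mathcal D_\infty$ acts as multiplication by $(l+1+q)/\epsilon$. Equation (3.6) thus gives all the dual cuts of the scalar ladder:
$$\langle\gamma_k|\omega_0\rangle=-4\epsilon\,\nu^Lx\sum_{q\ge0}\ \operatorname*{Res}_{l=-1-q}\ \frac{(l+1+q)^{L-k}}{(l+1+q-2\epsilon)^{L-k+2}}\;h(l)\,R(l).\tag{3.9}$$
The sum converges geometrically for large $|x|$. As a check, for $L=1$ and $k=0$ it begins with $\nu(1-\epsilon/x)$, in agreement with the one-loop maximal cut $\nu(1-1/x)^\epsilon$.

## 4 The double box differential equations

We now return to two loops and include every subtopology. We use the basis of Henn [9]:

- $f_1$ and $f_2$ are the sunrise integrals in $t$ and $s$;
- $f_3$ is the triangle with a bubble insertion;
- $f_4$ is the product of two bubbles;
- $f_5$ is the box with a bubble insertion;
- $f_6$ is the diagonal box;
- $f_7$ and $f_8$ are the double boxes without and with a numerator.

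The matrices in (2.1) are [9]
$$a=\begin{pmatrix}-2&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\ \frac32&0&0&0&-2&0&0&0\\-\frac12&\frac12&0&0&0&-2&0&0\\-3&-3&0&0&4&12&-2&0\\ \frac92&3&-3&-1&-4&-18&1&1\end{pmatrix},\qquad
b=\begin{pmatrix}0&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\0&0&0&0&0&0&0&0\\-\frac32&0&3&0&1&0&0&0\\0&0&0&0&0&2&0&0\\3&6&6&2&-4&-12&2&2\\-\frac92&-3&3&-1&4&18&-1&-1\end{pmatrix}.$$
Keeping only $(-f_7,f_8,f_4)=(g_0,g_1,g_2)$ reproduces (3.2) for $L=2$.

**The Schur property.** The $(7,8)$ block is irreducible. We claim that $a$ and $b$ have no common eigenvector $f$. There are three possible eigenvalues of $a$.

- If $af=f$, then $f$ lies in the $(7,8)$ block.
- If $af=-2f$, then $f_1=\dots=f_4=0$ and $f_5=-3f_6$. Since $b$ multiplies $f_5$ by $1$ and $f_6$ by $2$, both vanish, and $f$ again lies in the block.
- If $af=0$, then either $f_2=f_3=f_4=0$, which forces $f=0$, or $bf=0$. In the second case, rows $1,6,5,7,8$ of the two equations successively give $f=0$.

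An endomorphism commuting with $a$ and $b$ acts as a scalar on the $(7,8)$ block, which is the only two-dimensional composition factor. After subtracting that scalar, its image has only one-dimensional factors. A nonzero image would contain a common eigenvector, so the image is zero. Thus the full system, and each subsystem containing the block, is a Schur pair.

**Behaviour at $x=0$.** A solution splits into parts with exponents $-2\epsilon$, $0$ and $\epsilon$. The projectors onto them are polynomials in $\mathcal D_0$ with rational coefficients. The $x^\epsilon$ part vanishes exactly when $\beta\cdot\hat f=0$, where
$$\beta=\left(\tfrac32,-\tfrac13,-3,-1,-\tfrac89,-\tfrac{14}3,\tfrac13,1\right),\qquad\beta a=\beta .$$

We call the $x^{-2\epsilon}$ part the Regge part $f^{\rm R}$. It is determined by the coefficients of $x^{-2\epsilon}\log^0x$ in $f_1,f_5,f_6,f_7$, which we write as $[\rho_1,\rho_5,\rho_6,\rho_7]$. In these coordinates,
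$$(\mathcal D_0+2)[\rho_1,\rho_5,\rho_6,\rho_7]=\left[0,\ \tfrac32\rho_1,\ -\tfrac12\rho_1,\ -3\rho_1+4\rho_5+12\rho_6\right].\tag{4.1}$$

### 4.1 The homogeneous equations

Let $\theta=x\,d/dx$. When only $f_5,f_7,f_8$ are nonzero, rows 7 and 8 are solved by
$$f_7=(1-x)^\epsilon(\theta-\epsilon)\phi,\qquad f_8=-(1-x)^\epsilon(\theta+\epsilon)\phi,$$
provided that
$$\big[(\theta-\epsilon)(\theta+2\epsilon)-x(\theta+\epsilon)^2\big]\phi=4\epsilon(1-x)^{-\epsilon}f_5 .\tag{4.2}$$

Setting $f_5=0$ gives the known maximal cuts [6, 17]. We take $v_7$ to be the pure Regge solution $[0,0,0,1]$, whose seventh component is
$$(v_7)_7=x^{-2\epsilon}(1-x)^\epsilon\,{}_2F_1(-\epsilon,-\epsilon;-3\epsilon;x),\tag{4.3}$$
and we set $v_8=\mathcal D_1v_7$.

### 4.2 Non-maximal cuts and their monodromy

We define six further solutions.

- For $j\le4$, the solution $v_j$ has $\hat f_i=\delta_{ij}$ for $i\le4$, obeys $\mathcal D_1v_j=0$, and has no $x^\epsilon$ part.
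- The solution $v_5$ has $f_5=x^{-2\epsilon}(1-x)^\epsilon$, obeys $\mathcal D_1v_5=v_5$, and has no $x^\epsilon$ part.
- The solution $v_6$ has $f_6=x^{-2\epsilon}(1-x)^{2\epsilon}$ and obeys $\mathcal D_1v_6=2v_6$.

The matrix $b$ is diagonalizable, with eigenvalues $0,1,2$ of multiplicities $5,2,1$. In each case the number of remaining conditions equals the dimension of the eigenspace. They have a unique solution at $\epsilon=0$, and hence as power series. The leading terms are:

| | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ | $v_7$ | $v_8$ |
|---|---|---|---|---|---|---|---|---|
| $f_5$ | $3/2$ | $0$ | $-3$ | $0$ | $1$ | $0$ | $0$ | $0$ |
| $f_6$ | $0$ | $0$ | $0$ | $0$ | $0$ | $1$ | $0$ | $0$ |
| $f_7$ | $5/2$ | $-5$ | $-14$ | $-3$ | $20/3$ | $0$ | $1$ | $4/3$ |
| $f_8$ | $-1$ | $2$ | $5$ | $2$ | $-4/3$ | $6$ | $-1/3$ | $-2/3$ |

We will show that the $\mathbb K$-span of
$$v_1,\ v_2,\ c_3v_3,\ c_4v_4,\ v_5,\ v_6,\ v_7,\ v_8,\qquad c_3=\frac{\Gamma_1\Gamma_{-2}}{\Gamma_{-1}},\quad c_4=\frac{\Gamma_1^2\Gamma_{-1}\Gamma_{-3}}{\Gamma_2\Gamma_{-2}^2},\tag{4.4}$$
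is stable under $\mathcal D_0$ and $\mathcal D_1$.

**The $s$-channel cuts.** The solutions $v_2,v_3,v_4$ belong to three subsystems, whose centralizers follow from the Jordan forms:

| solution | nonzero components | $z(a)$ | $z(b)$ | $z(a+b)$ |
|---|---|---|---|---|
| $v_2$ | $2,6,7,8$ | $4$ | $6$ | $8$ |
| $v_3$ | $3,5,7,8$ | $4$ | $8$ | $6$ |
| $v_4$ | $4,7,8$ | $3$ | $5$ | $3$ |

All three satisfy (2.7). Let $\mathcal V_j$ be the $\mathbb K$-span of the columns of a rational period matrix of the subsystem containing $v_j$. Within a subsystem, each $v_i$ is determined up to scale by polynomial conditions in $\mathcal D_0$ and $\mathcal D_1$. Some multiple of it therefore lies in $\mathcal V_j$. We rescale $\mathcal V_j$ so that it contains $v_7$ and $v_8$, and determine the other multiples.

By (4.1), $(\mathcal D_0+2)v_5=4v_7$ and $(\mathcal D_0+2)v_6^{\rm R}=12v_7$. Hence $v_5\in\mathcal V_3$ and $v_6\in\mathcal V_2$.

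Integrating rows 6 and 5 from $x=1$ gives
$$\rho_6(v_2)=-\tfrac\epsilon2B(2\epsilon,1-2\epsilon)=-\tfrac14\Gamma_2\Gamma_{-2},\qquad \rho_5(v_3)=3\epsilon B(1+2\epsilon,-\epsilon)=-3\frac{\Gamma_2\Gamma_{-1}}{\Gamma_1}.$$
These are the coefficient of $v_6^{\rm R}$ in $v_2^{\rm R}$ and of $v_5$ in $v_3^{\rm R}$. For the correct multiples they must lie in $\mathbb K$. Hence $v_2\in\mathcal V_2$ and $c_3v_3\in\mathcal V_3$.

In the last subsystem the kernel of $\mathcal D_\infty$ is a line, containing $\mathcal D_\infty^2v_4$ and $\mathcal D_\infty v_7$. As $x\to\infty$, the seventh component of the first tends to $((a+b)^2)_{74}=-4$. By the logarithmic asymptotics of (4.3), that of the second tends to
$$-\tfrac23\,e^{-\lambda}\,\frac{\Gamma_{-3}}{\Gamma_{-1}\Gamma_{-2}}\ \in\ c_4\,\mathbb K .$$
Hence $c_4v_4\in\mathcal V_4$.

**The $t$-channel cut.** The solution $v_1$ has components $1,5,6,7,8$. This subsystem is not rigid, since its centralizer dimensions add up to $25$ instead of $27$. We compute its monodromy directly. We have $\mathcal D_1v_1=0$ and $v_1=v_1^{\rm R}$, so only (4.1) needs to be evaluated.

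Rows 5 and 6 give
$$x^{2\epsilon}(v_1)_5=\frac32-\frac{3\epsilon}2\sum_{q\ge1}\frac{(1-x)^q}{q-\epsilon},\qquad x^{2\epsilon}(v_1)_6=\frac\epsilon2\sum_{q\ge1}\frac{(1-x)^q}{q-2\epsilon}.$$
Letting $x\to0$, we find $\rho_5=\frac32+\frac{3\epsilon}2(\psi_{-1}-\psi_0)$ and $\rho_6=\frac\epsilon2(\psi_0-\psi_{-2})$. Therefore
$$(\mathcal D_0+2)v_1=\left[0,\ \tfrac32,\ -\tfrac12,\ 3+6\epsilon(\psi_{-1}-\psi_{-2})\right].\tag{4.5}$$
To expand this in our basis we need the Regge parts of $v_5$ and $v_6$.

For $v_5$, put $\kappa(z)=\Gamma(z+\epsilon)^2/[\Gamma(z+1-\epsilon)\Gamma(z+1+2\epsilon)]$ and
$$\phi=-\frac4{3\kappa(-2\epsilon)}\,\frac{\partial}{\partial\delta}\sum_{q\ge0}\kappa(q+\delta-2\epsilon)\,x^{q+\delta-2\epsilon}\,\Big|_{\delta=0}.$$
The operator in (4.2) maps the sum to $\delta(\delta-3\epsilon)\kappa(\delta-2\epsilon)x^{\delta-2\epsilon}$, so $\phi$ solves (4.2). It has no $x^\epsilon$ part.

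The only possible singular behaviour of $\phi$ at $x=1$ is $(1-x)^{1-\epsilon}$. It is absent, because $\kappa'(q)=\mathcal O(q^{\epsilon-3})$, while the terms with $\kappa(q)=\mathcal O(q^{\epsilon-2})$ are multiplied by $\log x$. So $\phi$ gives $v_5$, and the term $q=0$ yields
$$v_5=\left[0,\ 1,\ 0,\ \tfrac{20}3+4\epsilon(2\psi_{-1}-\psi_{-3}-\psi_0)\right].\tag{4.6}$$

For $v_6$, use $\eta=x/(1-x)$ and $\vartheta=\eta\,d/d\eta$, so that $f_6=\eta^{-2\epsilon}$. Rows 7 and 8 are solved by $f_8=6f_6+\chi$ and $\epsilon f_7=(\vartheta-\epsilon)\chi$, provided that
$$\big[(\vartheta+2\epsilon)(\vartheta-\epsilon)+\eta\,\vartheta(\vartheta+\epsilon)\big]\chi=12\epsilon^2\eta^{-2\epsilon}.$$
The required solution is
$$\chi\propto\eta^{-2\epsilon}\int_{\mathrm{Re}\,\delta=-1/2}d\delta\;\frac{\eta^\delta}{\sin\pi\delta}\,\frac{\Gamma(-\delta)\,\Gamma(3\epsilon-\delta)}{\Gamma(1+\epsilon-\delta)\,\Gamma(1+2\epsilon-\delta)} .$$
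Indeed, the two terms of the operator cancel after a unit shift of the contour, leaving the residue at $\delta=0$. Closing to the left gives $\eta^{-2\epsilon}$ times a series in $1/\eta$, as $\mathcal D_1v_6=2v_6$ requires.

The Regge coordinates come from the double pole at $\delta=0$. By (4.1), the coefficient of $\eta^{-2\epsilon}\log\eta$ in $f_7$ is $12\epsilon$, which fixes the normalization. We find
$$v_6^{\rm R}=\left[0,\ 0,\ 1,\ 12\epsilon(\psi_1+\psi_2-\psi_3-\psi_0)\right].\tag{4.7}$$

When we combine (4.5)–(4.7), the digamma functions pair up as $\psi_k-\psi_{-k}=1/(k\epsilon)-\pi\cot k\pi\epsilon$. The result is
$$(\mathcal D_0+2)v_1=\tfrac32v_5-\tfrac12v_6^{\rm R}-6\pi\epsilon\,\big(\cot\pi\epsilon+\cot2\pi\epsilon-\cot3\pi\epsilon\big)\,v_7 .\tag{4.8}$$
All coefficients lie in $\mathbb K$, and $v_6^{\rm R}\in\mathcal V_2$. This proves that the span of (4.4) is stable.

**Determining the dual contours.** We include the overall factor $c=e^{2\gamma_E\epsilon}\Gamma_{-1}^3\Gamma_2/\Gamma_{-3}$ and invert the table of leading terms:
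$$\begin{aligned}
\gamma_7&=c\left(3v_7-\tfrac32v_8\right), &\qquad \gamma_8&=c\left(6v_7-\tfrac92v_8\right),\\
\gamma_5&=c\,v_5-\tfrac{20}3\gamma_7+\tfrac43\gamma_8, & \gamma_6&=c\,v_6-6\gamma_8,\\
\gamma_3&=c\,c_3v_3+3\gamma_5+14\gamma_7-5\gamma_8, & \gamma_4&=c\,c_4v_4+3\gamma_7-2\gamma_8,\\
\gamma_1&=c\,v_1-\tfrac32\gamma_5-\tfrac52\gamma_7+\gamma_8, & \gamma_2&=c\,v_2+5\gamma_7-2\gamma_8 .
\end{aligned}\tag{4.9}$$
Their period matrix $P$ satisfies both (2.2) and (2.3).

### 4.3 The uncut double box

On the uncut contour $\gamma_\emptyset$, with the sign conventions of [7],
$$(f_1,f_2,f_3,f_4)=c\left((-x)^{-2\epsilon},\ 1,\ -\tfrac14c_3,\ -c_4\right).$$
The other constants are fixed by the absence of a singularity at $u=0$, approached from the Euclidean region through either half plane [7, 9]. In our notation this reads
$$\mathcal D_1f=0,\qquad\mathcal D_1\,\lambda^{-1}\big(e^{\lambda\mathcal D_0}-1\big)f=0 .$$

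Write $f=Pw$, so that $(w_1,\dots,w_4)=(e^\lambda,1,-\frac14,-1)$. The conditions are linear equations for $w_5,\dots,w_8$ with coefficients in $\mathbb Q[[\lambda]]$. At $\lambda=0$ they reduce to $bw=baw=0$, which determine these four components uniquely. Therefore
$$w\in\mathbb Q[[\lambda]]^8,\qquad w|_{\lambda=0}=\left(1,1,-\tfrac14,-1,\tfrac94,0,4,-\tfrac94\right).\tag{4.10}$$

## 5 The coaction of cuts

### 5.1 From monodromy to the coaction

So far we have used only identities between complex functions. The following criterion converts them into a statement about the motivic coaction, without assuming the period conjecture.

*Let $(a,b)$ be a Schur pair and $P$ a rational period matrix. Suppose that row $i$ of $a$ and $b$ vanishes, and that $P_{ij}=S\,\delta_{ij}$ for all $j$, where $\log S=\sum_{k\ge2}s_k\zeta(k)\epsilon^k$ with $s_k\in\mathbb Q$. Then the boundary constants of $P$ at order $\epsilon^w$ are polynomials of weight $w$ in multiple zeta values and $2\pi i$. They have a unique motivic lift such that $\Delta P=\bar PP$.*

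Since $\Delta S=\bar SS$, we may divide by $S$. Then $P=GM$, and row $i$ of $M$ is the unit row $e_i^T$. Define
$$\Theta(A,B)=\big(A,\ \Phi(\epsilon A,\epsilon B)^{-1}B\,\Phi(\epsilon A,\epsilon B)\big),\qquad \partial X=\big([a,X],[b,X]\big),\qquad r=(r_0,r_1).$$
Rationality says that $M^{-1}\Theta(a,b)M=r$ as an identity between complex numbers.

The map $\Theta$ commutes with simultaneous conjugation. With motivic $\Phi$, equation (2.5) gives $\Delta\Theta(a,b)=\Theta(a,b')$. We also have $\overline{\Theta(a,b)}=(a,b')$, $\Delta r=r$ and $\bar r=(a,b)$.

We lift $M$ by induction on the weight, following the use of primitive elements in [14]. Suppose that $M_<$ is a uniform-weight lift of the terms of $M$ below order $\epsilon^w$, with row $i$ equal to $e_i^T$. Suppose also that, modulo $\epsilon^{w+1}$,
$$M_<^{-1}\,\Theta(a,b)\,M_<=r+\epsilon^wE,\qquad \Delta M_<=\bar M_<M_<+\epsilon^wY\tag{5.1}$$
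for some error terms $E$ and $Y$. For $w=1$ this holds with $M_<=1$. Row $i$ of $Y$ vanishes.

Reducing the first equation modulo $i\pi$ gives
$$\bar M_<^{-1}(a,b')\bar M_<=(a,b)+\epsilon^w\bar E .$$
Now apply $\Delta$ to the first equation of (5.1), and use the second together with the last formula:
$$r+\epsilon^w\Delta E=M_<^{-1}\,\Theta\big((a,b)+\epsilon^w\bar E\big)\,M_<+\epsilon^w\partial Y=r+\epsilon^w\big(E+\bar E+\partial Y\big).$$
Thus $\Delta'E=\partial Y$. Moreover, the complex identity gives $\mathrm{per}\,E=-\partial M_w$, where $M_w$ is the coefficient of $\epsilon^w$ in $M$.

By the Schur property there is a rational linear map $\partial^{-1}$ with $\partial^{-1}\partial X=X-X_{ii}\mathbb 1$. Set $X=-\partial^{-1}E$. Since $(M_w)_{ii}=Y_{ii}=0$,
$$\mathrm{per}\,X=M_w,\qquad\Delta'X=-Y .$$
Both $E+\partial X$ and row $i$ of $X$ are now annihilated by $\Delta'$ and by $\mathrm{per}$. By (2.6) they vanish. Adding $\epsilon^wX$ to $M_<$ therefore removes both error terms in (5.1), which completes the induction.

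We conclude that $\Delta M=\bar MM$ and $(a,b')=\bar M(a,b)\bar M^{-1}$. Ihara's formula then gives
$$\Delta P=\bar G\;G|_{b\to b'}\,\bar MM=\bar G\bar M\,GM=\bar PP .$$

Two such lifts would first differ by a term annihilated by $\Delta'$ and $\mathrm{per}$, so the lift is unique. Finally, suppose that $M$ has a pattern of zeros preserved by matrix multiplication. At each step $Y$ has these zeros, and by (2.6) so does $X$. Cuts of absent propagators therefore vanish motivically as well.

### 5.2 The coaction of the ladder cuts

The contours (3.6) satisfy the criterion with $i=L$ and $S=\nu^L$. For every loop order, and to all orders in $\epsilon$,
$$\Delta\langle\gamma|\omega_k\rangle=\sum_{j=0}^{L}\langle\gamma|\omega_j\rangle\otimes\langle\gamma_j|\omega_k\rangle,\qquad\gamma\in\{\gamma_0,\dots,\gamma_L,\gamma_{\rm r}\}.\tag{5.2}$$
On a maximal cut the term $j=L$ vanishes, leaving $L$ terms. For the iterated two-particle cut of the scalar ladder, the left entries are $\nu^L$ times (3.8) and the right entries are (3.9).

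### 5.3 The coaction of the double box

The contours (4.9) satisfy the criterion with $i=2$ and $S=c$, so $\Delta P=\bar PP$. By (4.10) we have $\Delta w=w$, and hence $\Delta f=\bar Pf$ for the uncut integrals. To all orders in $\epsilon$,
$$\Delta\langle\gamma|\omega_i\rangle=\sum_{j=1}^{8}\langle\gamma|\omega_j\rangle\otimes\langle\gamma_j|\omega_i\rangle,\qquad\gamma\in\{\gamma_1,\dots,\gamma_8,\gamma_\emptyset\}.\tag{5.3}$$

For the double boxes $i=7,8$, the following terms contribute:

| contour | terms $j$ |
|---|---|
| $\gamma_7,\gamma_8$ | $7,8$ |
| $\gamma_k$ with $k=4,5,6$ | $k,7,8$ |
| $\gamma_3$ | $3,5,7,8$ |
| $\gamma_2$ | $2,6,7,8$ |
| $\gamma_1$ | $1,5,6,7,8$ |
| $\gamma_\emptyset$ | all eight |

The first two rows are the sectors considered in [6]. The other four complete the topology.

Equation (4.10) also expresses the uncut integrals through their cuts:
$$\gamma_\emptyset=\gamma_1+\gamma_2-\tfrac14\gamma_3-\gamma_4+\tfrac94\gamma_5+4\gamma_7-\tfrac94\gamma_8\pmod{i\pi}.\tag{5.4}$$
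This is the double box analogue of the one-loop relation between an integral and its one- and two-propagator cuts [1, 5].

## 6 Summary and discussion

We have proved the diagrammatic coaction for the whole massless double box topology, taking as input its known differential equation and boundary conditions. We have also proved it for a family of ladder cuts at every loop order, for which we derived the canonical equation and the dual cuts in closed form. In both cases the duality condition is supplemented by the requirement that the monodromy be defined over $\mathbb Q[[2\pi i\epsilon]]$. For rigid systems such a basis exists by a count of dimensions. For the $t$-channel cut of the double box it follows from the identity (4.8).

Some questions remain open. Our double box contours are specified by the solutions they produce, as in [6], and we have not parametrized all of them as cycles in loop-momentum space. For longer ladders we have treated the differential system containing the scalar integral, which is all that its coaction requires, but we have not shown that it exhausts the top sector. Cuts that leave some rails off shell are not covered for $L\ge3$. At three and four loops the full canonical equations are available [10, 11], so these are natural cases in which to test the hypotheses of section 5.1.
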